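\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\U{\mathcal U}
\newcommand\SU{\mathcal{SU}}
\newcommand\cL{\mathcal L}
\newcommand\tL{\widetilde{\mathcal L}}
\newcommand\cH{\mathcal H}
\newcommand\cQ{\mathcal Q}
\newcommand\cB{\mathcal B}
\newcommand\tth{\widetilde\theta}
\newcommand\vl{{\boldsymbol\lambda}}
\newcommand\sHom{\mathcal H\mathit{om}}
\newcommand\sEnd{\mathcal E\mathit{nd}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
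\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Rank-level duality for parabolic bundles\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the rank-level duality for parabolic bundles on
  a smooth projective curve, a theorem of Oudompheng \cite{Oud} which
  extends those of Belkale \cite{Bel} and of Marian and Oprea \cite{MO}.
  The duality map is inverted by an interpolation formula, obtained from
  the residue theorem. The proof applies in every genus and degree, and
  uses neither the Verlinde formula nor quantum cohomology.
\end{abstract}

\tableofcontents

\section*{Introduction}

Sections of determinant line bundles on moduli stacks of vector bundles on a
curve are called generalised theta functions, or conformal blocks. They
depend on a rank and a level, and the tensor product of bundles pairs the
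space of rank $r$ and level $l$ with the space of rank $l$ and level $r$.
The rank-level (or strange) duality, conjectured in \cite{DT}, says that
this pairing is perfect.

Belkale \cite{Bel} proved it for a general curve, and Marian and Oprea
\cite{MO} for all curves (see also \cite{Bel-flat}). Oudompheng
\cite[Theorems 4.9 and 4.10]{Oud} extended it to parabolic bundles. These
proofs consider a bundle $V$ which fits into finitely many exact sequences
$0\to A_i\to V\to B_i\to 0$ of a given numerical type, and observe that the
$B_i$ define linearly independent theta functions. The hard part is to show
that there are enough of them. For this one counts the sequences by quantum
Schubert calculus, computes the dimension by the Verlinde formula, and
compares the results. Pauly \cite{Pauly} gave another proof, which starts
from the genus zero theorem of Nakanishi and Tsuchiya \cite{NT}. It uses the
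factorisation of conformal blocks, branching rules for affine Lie algebras,
the WZW connection, and the equality of the dimensions of the two spaces.

Here we prove directly that the theta functions of the $B_i$ span, so that
neither number has to be computed. If $\tth$ is the section which defines
the pairing, every theta function $s$ satisfies
\begin{equation}\label{eq:interpolation}
  s(E)=\sum_i s(A_i)\,\frac{\tth(E,B_i)}{\tth(A_i,B_i)}.
\end{equation}
To see why, let $V$ vary with fixed determinant. The denominator is the
Jacobian of the map $(A\subset V)\mapsto V$, so the sum is a trace and has
no poles. It is therefore independent of $V$. Now choose $V$ so that $E$ is
one of the $A_i$: only one term survives, and it equals $s(E)$. If a general
$V$ has no such sequence, a second residue argument shows that $s=0$.

Several ingredients come from earlier work. The orthogonality of the pairs
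$(A_i,B_j)$ is Belkale's idea \cite{Bel-inv,Bel}; see \cite{DSW} for
quivers. The ramification divisor of a universal intersection of Schubert
varieties is used in \cite{BKR}. The twist by an abelian theta function is
due to Marian and Oprea, and the covering used to fix the determinant to
Donagi and Tu \cite{DT}. To my knowledge, the proofs of Propositions
\ref{prop:interpolation} and \ref{prop:vanishing} are new. Apart from the
basic theory of Quot schemes, deformations and abelian varieties, we quote
Deligne's formula \eqref{eq:deligne}, resolution of singularities and the
global residue theorem.

\setcounter{section}{-1}
\section{Notations}

We work over $\C$. We fix a smooth connected projective curve $X$ of genus
$g\geq0$, a finite and possibly empty set $D\subset X$, and integers
$r,l\geq1$. The Jacobian of $X$ is denoted by $J$. A \emph{chart} of a
smooth stack is a smooth morphism to it from a smooth variety.

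Let $\mathcal G$ be a flat family of coherent sheaves on $X$ with base $S$.
Its cohomology $R\Gamma(\mathcal G)$ along $X$ is computed, compatibly with
base change, by a map of vector bundles $u:P_0\to P_1$. Such a map exists
locally on $S$, and globally if $S$ is a projective variety. We put
$\Det\mathcal G=\det P_1\otimes\det P_0^{-1}$. If the Euler characteristic
is zero, $\det u$ is the \emph{canonical section} of this line bundle; it
vanishes exactly where $H^0\neq0$.

For families of vector bundles $E$ and $F$ of ranks $a$ and $b$, there is an
isomorphism
\begin{equation}\label{eq:deligne}
  \Det(E\otimes F)\simeq(\Det E)^{b}\otimes(\Det F)^{a}\otimes
  \langle\det E,\det F\rangle^{-1},
\end{equation}
where the Deligne pairing $\langle\ ,\ \rangle$ is multiplicative in each
variable \cite[\S\S6--7]{Del}. It is functorial and commutes with base
change, so the base may be a stack.

A \emph{theta divisor} on $\Pic^kX$ is a divisor
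$\Theta=\{\xi: H^0(\xi\otimes M)\neq0\}$, where $M$ is a line bundle of
degree $g-1-k$. We also write $\Theta$ for the associated line bundle, and
$\vartheta$ for its section. The pull-back of $\Theta$ by a family $\xi$ of
line bundles is $\Det(\xi\otimes M)$. In genus zero, $\Theta$ is empty and
$\vartheta=1$.

\section{Construction of the duality pairings}

\subsection{Parabolic bundles and their moduli stacks}

We fix an integer $m_p\geq1$ for each $p\in D$.

\begin{defn}
  A \emph{parabolic bundle} is a vector bundle $A$ on $X$ with filtrations
  \[ 0=A_{p,0}\subseteq A_{p,1}\subseteq\cdots\subseteq A_{p,m_p}=A_p \]
  of its fibres at the points of $D$, repetitions being allowed. Its
  \emph{type} is the list of its rank, its degree and the numbers
  $\dim A_{p,j}$. We denote by $\sHom(A,B)$ the sheaf of maps sending each
  $A_{p,j}$ into $B_{p,j}$, and by $\Hom(A,B)$ its space of sections.
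\end{defn}

There is an exact sequence
\begin{equation}\label{eq:hom}
  0\to\sHom(A,B)\to A^\vee\otimes B\to\bigoplus_{p\in D}I_p\to0,
\end{equation}
where $I_p$ is supported at $p$ and has a filtration with quotients
$(\gr_iA_p)^\vee\otimes\gr_jB_p$, for $i<j$. Thus $\sHom(A,B)$ is a vector
bundle, and its formation in families commutes with base change. Its Euler
characteristic is a biadditive function $\chi(\alpha,\beta)$ of the types.
We filter the dual of a parabolic bundle by the annihilators, so that
$\sHom(A,B)=\sHom(B^\vee,A^\vee)$.

The stack $\U_\alpha$ of parabolic bundles of type $\alpha$ is smooth, being
a flag bundle over a stack of vector bundles. The morphism
$\det:\U_\alpha\to\Pic X$ is smooth and surjective onto a component, as one
sees by twisting by elements of $J$. We denote its fibre over $\Lambda$ by
$\SU_\alpha(\Lambda)$.

\begin{lemma}\label{lem:constant}
  Regular functions on $\SU_\alpha(\Lambda)$ and on $\U_\alpha$ are
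  constant. In particular these smooth stacks are irreducible, and an
  isomorphism between two line bundles on them is unique up to a scalar.
\end{lemma}

\begin{proof}
  Flag varieties are projective and connected, so we may forget the
  filtrations. Let $V$ have rank $n$ and determinant $\Lambda$, and fix
  $x\in X$. For large $k$ the bundle $V(kx)$ is globally generated, so $n-1$
  general sections are everywhere independent. Hence $V$ is an extension of
  $\Lambda((n-1)kx)$ by $\cO(-kx)^{\oplus n-1}$. Multiplying the extension
  class by $t\in\C$ gives a family whose members for $t\neq0$ are isomorphic
  to $V$. A function therefore has the same value at $V$ as at the split
  extension. The same $k$ can be used for any two bundles, which proves the
  claim for $\SU_\alpha(\Lambda)$. A function on $\U_\alpha$ is moreover
  invariant under twisting by $J$, since $J$ is projective and connected.
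\end{proof}

\subsection{Determinant line bundles and theta functions}

\begin{lemma}\label{lem:product}
  Let $E$ be a family of parabolic bundles with base $S$, and let $V$, $A$
  be families with base $T$, where $A$ may be zero. Let
  $\delta=\det E\otimes\det V\otimes\det A^{-1}:S\times T\to\Pic^kX$, and let
  $\Theta$ be a theta divisor on $\Pic^kX$. Then
  \[ \Det\sHom(E,V)\otimes\Det\sHom(E,A)^{-1}\otimes\delta^*\Theta \]
  is the external product of a line bundle on $S$ and a line bundle on $T$.
\end{lemma}

\begin{proof}
  We compute modulo external products. By \eqref{eq:hom} and
  \eqref{eq:deligne}, the first two factors are
  $\langle\det E,\det V\rangle$ and $\langle\det E,\det A\rangle^{-1}$. The
  third one is $\Det(\delta\otimes M)$. By \eqref{eq:deligne} it equals
  $\langle\det E,\det V\otimes\det A^{-1}\rangle^{-1}$, because
  $\langle\det E,M\rangle$ comes from $S$.
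\end{proof}

From now on, $\alpha$ and $\beta$ are types of ranks $r$ and $l$ such that
\[ \chi(\alpha,\beta)=0. \]
On $\U_\alpha\times\U_\beta$, let $\theta$ be the canonical section of
$\mathcal D=\Det\sHom(A,B)$. Put $\delta(A,B)=\det A\otimes\det B$, choose
any theta divisor $\Theta$ on the target of $\delta$, and set
\[ \tth(A,B)=\theta(A,B)\,\vartheta(\det A\otimes\det B). \]
Choose a base point $(A_0,B_0)$. Let $\cL$ and $\cL'$ be the restrictions of
$\mathcal D$ to $\U_\alpha\times\{B_0\}$ and $\{A_0\}\times\U_\beta$, and
let $\tL$ and $\tL'$ be those of $\mathcal D\otimes\delta^*\Theta$. We write
$\SU_\alpha$ and $\SU_\beta$ for $\SU_\alpha(\det A_0)$ and
$\SU_\beta(\det B_0)$. Then
\begin{align}
  \mathcal D\otimes\delta^*\Theta&\simeq\tL\boxtimes\tL'
  &&\text{on }\U_\alpha\times\U_\beta,\label{eq:boxGL}\\
  \mathcal D&\simeq\cL\boxtimes\cL'
  &&\text{on }\U_\alpha\times\SU_\beta.\label{eq:boxSL}
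\end{align}
The first formula is Lemma \ref{lem:product}. The second follows, because on
$\U_\alpha\times\SU_\beta$ the map $\delta$ factors through $\U_\alpha$. We
shall prove that the sections $\tth$ of \eqref{eq:boxGL} and $\theta$ of
\eqref{eq:boxSL} are nondegenerate tensors.

The two types play symmetric roles. Indeed $(A,B)\mapsto(B^\vee,A^\vee)$
preserves $\theta$ and replaces $\Theta$ by its image under
$\xi\mapsto\xi^{-1}$, which is a theta divisor by Serre duality.

\begin{rem}
  One may include an isomorphism $\det B\simeq\det B_0$ in the definition of
  $\SU_\beta$. This does not change the sections of $\cL'$, because
  homotheties of $B$ act trivially on $\cL'$ and transitively on these
  isomorphisms.
\end{rem}

\subsection{Parabolic structures attached to Young diagrams}
\label{sec:young}

We now recall the setting of \cite{Oud} and check that it is covered by the
previous one. Let $\lambda=(l\geq\lambda_1\geq\cdots\geq\lambda_r\geq0)$ be
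a Young diagram, with transpose $\lambda^T$ and size $|\lambda|$. A
structure of type $\lambda$ on an $r$-dimensional space $E$ is a chain
$E_1\supseteq\cdots\supseteq E_l$ with $\dim E_j=\lambda^T_j$. A structure
of type $\lambda^T$ on an $l$-dimensional space $F$ is a chain
$F_1\supseteq\cdots\supseteq F_r$ with $\dim F_i=\lambda_i$. Take bases
$(e_i)$ and $(f_j)$ whose initial segments span these subspaces. The tensor
product has a distinguished subspace
\[ G=\Span\{e_i\otimes f_j: j\leq\lambda_i\}\subseteq E\otimes F. \]

Let $c_1<\cdots<c_m=l$ be the elements of the set
$\{\lambda_1,\dots,\lambda_r,l\}$. We filter $E^\vee$ and $F$ by
\[ A_k=\Span\{e_i^*:\lambda_i\leq c_k\},\qquad
   B_k=\Span\{f_j: j\leq c_k\}\qquad(1\leq k\leq m). \]
Apart from zero and the whole space, the $A_k$ are exactly the $E_j^\perp$
and the $B_k$ are exactly the $F_i$. These filtrations are thus equivalent
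to the given structures. A map $\varphi:E^\vee\to F$ lies in $G$ if and only
if $\varphi(e_i^*)\in F_i$ for all $i$, that is, if and only if
$\varphi(A_k)\subseteq B_k$ for all $k$.

Now attach a diagram to each point of $D$, and let $|\vl|$ be the total size
of this system $\vl$. Let $\U(r,d,\vl)$ and $\U(l,d',\vl^T)$ be the stacks
of bundles $E$ and $F$ of ranks $r,l$ and degrees $d,d'$ with such
structures on their fibres. The sheaf $(E\otimes F)_{\rm par}$ consists of
the sections of $E\otimes F(D)$ whose polar part at each $p\in D$ lies in
$G_p$. Its degree is $|\vl|+ld+rd'$. Suppose that this degree is $rl\mu$
with $\mu$ an integer, and let $L$ be a line bundle of degree $g-1-\mu$. By
the previous paragraph,
\[ A=E^\vee,\qquad B=F\otimes L(D) \]
identifies the two stacks with some $\U_\alpha$ and $\U_\beta$, and
\[ \sHom(A,B)=(E\otimes F)_{\rm par}\otimes L,\qquad
   \chi(\alpha,\beta)=0. \]
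Moreover $\delta(A,B)$ is a fixed translate of $\det E^\vee\otimes\det F$,
so $\Theta$ can be viewed as a theta divisor on $\Pic^{d'-d}X$.

Let $(E_0,F_0)$ correspond to $(A_0,B_0)$. The bundles $\cL$ and $\cL'$ are
by definition the determinant bundles $\cL^{l,\vl}_{F_0\otimes L}$ and
$\cL^{r,\vl^T}_{E_0\otimes L}$ of \cite{Oud}. We have
$\tL=\cL\otimes\det^*\overline\Theta_d$ and
$\tL'=\cL'\otimes\det^*\Theta_{d'}$, where $\overline\Theta_d$ and
$\Theta_{d'}$ are the pull-backs of $\Theta$ by
$\xi\mapsto\xi^{-1}\otimes\det F_0$ and
$\xi\mapsto\det E_0^\vee\otimes\xi$. The sections $\tth$ and $\theta$ are
those which define the pairings $\widetilde{SD}$ and $SD$ of \cite{Oud}.

\section{Two forms of the residue theorem}

Both statements of this section are classical. The first one says that the
trace of a regular form of top degree is regular.

\begin{lemma}\label{lem:trace}
  Let $\pi:Q\to S$ be a projective morphism between smooth schemes of finite
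  type and of the same pure dimension. Suppose that its Jacobian determinant
  vanishes on no component of $Q$, and let $R$ be its divisor. For
  $\varphi\in H^0(Q,\cO(R))$, the function
  \[ t\mapsto\sum_{\pi(y)=t}\varphi(y) \]
  on $S\setminus\pi(R)$ extends to a regular function on $S$.
\end{lemma}

\begin{proof}
  The function is regular on the dense open set $S\setminus\pi(R)$, over
  which $\pi$ is finite and \'etale. It suffices to exclude a pole at the
  general point of each prime divisor of $S$. Components of fibres which have
  positive dimension lie in $R$, so their images fill a set of codimension
  at least two. Over the point in question $\pi$ is therefore finite, and
  each of its germs has the form $(z,w)\mapsto(z^e,w)$ in analytic
  coordinates. There $\varphi$ has a pole of order at most $e-1$ along
  $z=0$. The sum $\sum_{\zeta^e=1}\varphi(\zeta z,w)$ only involves powers
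  of $z$ with exponent divisible by $e$, so it has no pole.
\end{proof}

\begin{thm}[Global residue theorem, {\cite[p.~731]{GH}}]\label{thm:residue}
  Let $Y$ be a smooth projective variety of dimension $h\geq1$, let $K$ be a
  vector bundle of rank $h$ on $Y$, and let $\sigma$ be a section of $K$
  whose zero scheme is finite and reduced. For every section $\psi$ of
  $\omega_Y\otimes\det K$,
  \[ \sum_{\sigma(y)=0}\frac{\psi(y)}{\det d\sigma(y)}=0. \]
  In particular, if $\sigma$ has a single zero, $\psi$ vanishes there.
\end{thm}

\section{Subsheaves of a varying bundle}

\subsection{The stack of subsheaves}

Fix a point $v$ in the target of $\delta$ with $\vartheta(v)\neq0$, and put
$\cB=\SU_{\alpha+\beta}(v)$. Let $\cQ'$ be the stack of parabolic morphisms
$y=(A_y\to V_y)$, with $A_y\in\U_\alpha$ and $V_y\in\cB$, which are
injective as maps of sheaves on $X$. The cokernel may have torsion. We put
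$a(y)=A_y$ and $\pi(y)=V_y$. For $E\in\U_\alpha$, let
\[ \cH(E,y)=\sHom(E,V_y)\big/\sHom(E,A_y). \]
These sheaves form a flat family with base $\U_\alpha\times\cQ'$, because
they are the cokernels of a family of injective maps between vector bundles.
Their Euler characteristic is
$\chi(\alpha,\alpha+\beta)-\chi(\alpha,\alpha)=0$.

\begin{prop}\label{prop:tangent}
  The stack $\cQ'$ is smooth, and $\pi$ is representable and projective. The
  relative tangent complex of $\pi$ is $R\Gamma(\cH(A_y,y))$.
\end{prop}

Explicitly, if $S\to\cB$ is a chart and $Q=\cQ'\times_{\cB}S$, the complex
$d\pi:T_Q\to\pi^*T_S$ computes the cohomology of the family $\cH(A_y,y)$.
In particular $Q$ has pure dimension $\dim S$.

\begin{proof}
  Given a family $V$, one first chooses the subsheaf $A$ in a relative Quot
  scheme. One then chooses flags in the fibres $A_p$, subject to the closed
  condition that $A_{p,j}$ maps into $V_{p,j}$. So $\pi$ is representable
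  and projective.

  The rest is the usual deformation theory of a morphism $f:A\to V$ (compare
  \cite{BGG,GGM}). Let $\det V$ vary at first. Locally on $X$, infinitesimal
  deformations of a parabolic bundle are trivial, and the extensions of $f$
  form a torsor under $\sHom(A,V)$. Comparing local choices on an affine
  cover of $X$ gives the complex, in degrees $0$ and $1$,
  \[ C^\bullet:\quad\sEnd(A)\oplus\sEnd(V)\to\sHom(A,V),\qquad
     (\phi,\phi')\mapsto f\phi-\phi'f. \]
  Its hypercohomology groups $\mathbb H^0$ and $\mathbb H^1$ are the
  infinitesimal automorphisms and deformations of $(A,V,f)$, and
  $\mathbb H^2$ contains the obstructions. Since $f$ is injective, the
  differential is surjective at the generic point of $X$. Its cokernel is a
  torsion sheaf, so $\mathbb H^2=H^1(X,\coker)=0$. The stack is thus smooth,
  with tangent complex $R\Gamma(C^\bullet)[1]$.

  The differential of $\pi$ is induced by the projection
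  $C^\bullet\to\sEnd(V)$. The kernel $[\sEnd(A)\to\sHom(A,V)]$ of this
  projection is quasi-isomorphic to $\cH(A_y,y)[-1]$, which gives the
  relative tangent complex.

  Finally, twisting $f$ by $\xi\in J$ multiplies $\det V$ by $\xi^{r+l}$.
  So the source and the target of $\pi$ are both smooth over $\Pic X$, and
  our assertions remain true for their fibres over $v$.
\end{proof}

Let $\cQ^\circ\subset\cQ'$ be the open substack where $A_y$ is a subbundle
of $V_y$ and the maps $\gr_j(A_y)_p\to\gr_j(V_y)_p$ are injective. There
$B_y=V_y/A_y$, with the image filtrations, is a parabolic bundle of type
$\beta$. The sequence $0\to A_y\to V_y\to B_y\to0$ splits locally on $X$,
compatibly with the filtrations, so that
\begin{equation}\label{eq:H}
  \cH(E,y)=\sHom(E,B_y)\qquad\text{for }y\in\cQ^\circ.
\end{equation}

\begin{lemma}\label{lem:connected}
  The stack $\cQ^\circ$ is connected. It maps onto
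  $\delta^{-1}(v)\subset\U_\alpha\times\U_\beta$ by $y\mapsto(A_y,B_y)$, and
  onto $\U_\alpha$ by $a$.
\end{lemma}

\begin{proof}
  The projection $\delta^{-1}(v)\to\U_\alpha$ is a base change of
  $\det:\U_\beta\to\Pic X$. It is smooth and surjective, so
  $\delta^{-1}(v)$ is connected by Lemma \ref{lem:constant}. Direct sums
  give a section of $\cQ^\circ\to\delta^{-1}(v)$. Every point of $\cQ^\circ$
  is joined to this section by scaling its extension class in
  $H^1(X,\sHom(B_y,A_y))$.
\end{proof}

Let $\cQ$ be the connected component of $\cQ'$ containing $\cQ^\circ$. It is
smooth, hence irreducible. From now on $\pi$ and $a$ are restricted to
$\cQ$; the morphism $\pi$ is still projective.

\subsection{The theta function as a Jacobian}

Formula \eqref{eq:H} allows us to extend $\tth$ to $\U_\alpha\times\cQ$. Put
$\delta(E,y)=\det E\otimes\det V_y\otimes\det A_y^{-1}$, and let
$\tth(E,y)$ be the product of the canonical section of $\Det\cH(E,y)$ with
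$\vartheta(\delta(E,y))$.

\begin{prop}\label{prop:jacobian}
  There is a line bundle $\mathcal M$ on $\cQ$ such that
  \[ \Det\cH\otimes\delta^*\Theta\simeq\tL\boxtimes\mathcal M
     \qquad\text{and}\qquad
     \omega_\pi\simeq a^*\tL\otimes\mathcal M, \]
  where $\omega_\pi$ is the relative canonical bundle. Up to nonzero scalars,
  the section $y\mapsto\tth(A_y,y)$ is the Jacobian determinant of $\pi$,
  and $\tth(\cdot,y)=\tth(\cdot,B_y)$ for $y\in\cQ^\circ$.
\end{prop}

\begin{proof}
  The bundle $\Det\cH\otimes\delta^*\Theta$ is an external product by Lemma
  \ref{lem:product}. Restricting it to $\U_\alpha\times\{y\}$ with
  $y\in\cQ^\circ$ and using \eqref{eq:H}, we see that its first factor is
  $\tL$ and that $\tth(\cdot,y)=\tth(\cdot,B_y)$. Now pull it back by
  $y\mapsto(A_y,y)$. The map $\delta$ becomes the constant $v$, where
  $\vartheta$ does not vanish. By Proposition \ref{prop:tangent}, $\Det\cH$
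  becomes $\omega_\pi$ and its canonical section becomes $\det d\pi$.
\end{proof}

\begin{lemma}\label{lem:sigma}
  Let $y_0=(E\to V)$ be a point of $\cQ$. The map $E\to V$ induces a section
  $\sigma$ of the family $\cH(E,y)$, $y\in\pi^{-1}(V)$. The only nonempty
  subscheme of $\pi^{-1}(V)$ over which $\sigma$ vanishes is the reduced
  point $y_0$. In particular $\tth(E,y)=0$ for every other point $y$ of
  $\pi^{-1}(V)$.
\end{lemma}

\begin{proof}
  The section vanishes over a subscheme $T$ if and only if the constant map
  $E_T\to V_T$ factors through a parabolic morphism $E_T\to A_T$. Over each
  point of $T$, such a morphism is an injection between bundles of equal
  rank and degree. It is therefore an isomorphism of bundles. It identifies
  the filtrations, since their terms have equal ranks. So $A_T\to V_T$ is
  the constant family $y_0$.
\end{proof}

\section{Nondegeneracy of the pairings}

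Let $h$ be the minimum of $\dim\Hom(A,B)$ on $\U_\alpha\times\U_\beta$. It
is attained on $\delta^{-1}(v)$, since we may twist $A$ and $B$ by the same
element of $J$. By Lemma \ref{lem:connected} and semicontinuity,
$\dim\Hom(A_y,B_y)=h$ for general $y\in\cQ^\circ$. This space is the kernel
of $d\pi$ at $y$. We treat the cases $h=0$ and $h>0$ in turn.

\subsection{The interpolation formula}

Suppose $h=0$. Then $\pi$ is generically \'etale, hence surjective. Let $R$
be the divisor of its Jacobian. We call $V\in\cB$ \emph{good} if
$\pi^{-1}(V)\subset\cQ^\circ\setminus R$. As $\pi$ is proper and its source
and target are irreducible of the same dimension, the good bundles form a
dense open substack of $\cB$. The fibre over a good $V$ consists of finitely
many exact sequences
\[ 0\to A_i\to V\to B_i\to0\qquad(1\leq i\leq q), \]
and Proposition \ref{prop:jacobian} and Lemma \ref{lem:sigma} give
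\begin{equation}\label{eq:diagonal}
  \tth(A_i,B_j)\neq0\iff i=j.
\end{equation}

\begin{prop}\label{prop:interpolation}
  Formula \eqref{eq:interpolation} holds for every good $V$, every
  $s\in H^0(\U_\alpha,\tL)$ and every $E\in\U_\alpha$.
\end{prop}

\begin{proof}
  Fix $s$ and $E$. By Proposition \ref{prop:jacobian},
  \[ \varphi(y)=\frac{s(A_y)\,\tth(E,y)}{\tth(A_y,y)} \]
  is a rational function on $\cQ$ with values in the fixed line $\tL|_E$,
  and its poles are bounded by $R$. The right-hand side of
  \eqref{eq:interpolation} is the sum of $\varphi$ over $\pi^{-1}(V)$. By
  Lemma \ref{lem:trace}, applied in each chart, it extends to a regular
  function of $V\in\cB$. By Lemma \ref{lem:constant} it does not depend on
  $V$.

  Suppose that $E=A_y$ for a point $y\in\cQ$ such that $V_y$ is good. We may
  then compute the sum with $V=V_y$, and by \eqref{eq:diagonal} it reduces
  to the single term $s(E)$. These points $y$ form a dense open substack of
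  $\cQ$, and $a$ is surjective, so these bundles $E$ are dense in
  $\U_\alpha$. For fixed $V$, both sides of \eqref{eq:interpolation} are
  sections of $\tL$ in the variable $E$. Hence they agree everywhere.
\end{proof}

\begin{rem}
  Take $g=r=l=1$, with degrees zero, $D=\varnothing$ and $\Theta=\{0\}$.
  After division by $\vartheta^2$ in each variable, the sections of $\tL$
  are the polynomials of degree at most one in the Weierstrass function, and
  $\tth(A,B)$ is proportional to $\wp(A)-\wp(B)$. Formula
  \eqref{eq:interpolation} is then Lagrange interpolation at two points.
\end{rem}

\subsection{The vanishing case}

\begin{prop}\label{prop:vanishing}
  If $h>0$, then $H^0(\U_\alpha,\tL)=0$.
\end{prop}

\begin{proof}
  Suppose that $s$ is a nonzero section. We shall contradict Theorem
  \ref{thm:residue}.

  \emph{The variety.} Let $S\to\cB$ be a chart meeting the image of $\pi$,
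  and let $Q$ be a connected component of $\cQ\times_{\cB}S$. A general
  point $y_0=(E\to V)$ of $Q$ lies over $\cQ^\circ$ and satisfies
  $s(E)\neq0$ and $\dim\Hom(E,B_{y_0})=h$. Let $Y$ be the connected
  component through $y_0$ of its fibre over $S$. By generic smoothness of
  $Q\to\pi(Q)$, the projective variety $Y$ is smooth of dimension $h$, and
  its normal bundle in $Q$ is trivial. Hence $\omega_Y\simeq\omega_\pi|_Y$.

  Let $u:P_0\to P_1$ compute the cohomology of the family $\cH(E,y)$,
  $y\in Y$, and put $\delta_E(y)=\delta(E,y)$. The two isomorphisms of
  Proposition \ref{prop:jacobian} give
  \begin{equation}\label{eq:omega}
    \omega_Y\simeq a^*\tL\otimes\delta_E^*\Theta\otimes
    \det P_1\otimes\det P_0^{-1}.
  \end{equation}

  \emph{The vector bundle.} For $y$ near $y_0$, the kernel of $u(y)$ is
  $\Hom(E,B_y)$. Its dimension is at least $h$ by definition of $h$, and at
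  most $h$ by semicontinuity. So $\ker u$ is a subbundle of rank $h$ near
  $y_0$. It defines a local section of a Grassmann bundle of $P_0$. Take the
  closure of this section and resolve its singularities. We obtain a smooth
  projective variety $Y'$, a morphism $b:Y'\to Y$ which is an isomorphism
  over a neighbourhood of $y_0$, and a subbundle $K\subset b^*P_0$ of rank
  $h$ which extends $\ker u$ and is killed by $u$. We omit $b^*$ from now
  on.

  The section $\sigma$ of Lemma \ref{lem:sigma} is a section of $P_0$ killed
  by $u$. On $Y'$ it lies in $K$ generically, hence everywhere. As $u$
  computes cohomology after any base change, that lemma shows that the zero
  scheme of $\sigma$ is the reduced point $y_0$.

  \emph{The differential form.} Since $X$ is a curve, the sheaf $\coker u$
  on $Y$ is a quotient of $H^1(X,\sHom(E,V))\otimes\cO_Y$. It therefore has
  $h$ global sections which form a basis of its fibre at $y_0$. Lift them
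  locally to a map $w:\cO^h\to P_1$, and consider on $Y'$ the determinant
  $\Delta$ of
  \[ (u,w):(P_0/K)\oplus\cO^h\to P_1. \]
  Two lifts differ locally by a map which factors through $u$, so $\Delta$
  does not depend on the lift. It is thus a global section of
  $\det P_1\otimes\det P_0^{-1}\otimes\det K$, and $\Delta(y_0)\neq0$. By
  \eqref{eq:omega},
  \[ \psi=\det(db)\cdot a^*s\cdot\delta_E^*\vartheta\cdot\Delta \]
  is a section of $\omega_{Y'}\otimes\det K$. None of its four factors
  vanishes at $y_0$; for the third one, note that $\delta_E(y_0)=v$. This
  contradicts Theorem \ref{thm:residue}.
\end{proof}

\begin{prop}\label{prop:GL}
  The spaces $H^0(\U_\alpha,\tL)$ and $H^0(\U_\beta,\tL')$ have the same
  finite dimension $q$, and $\tth$ is a nondegenerate element of their
  tensor product. They are spanned by the sections $\tth(\cdot,B)$ and
  $\tth(A,\cdot)$ respectively.
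\end{prop}

\begin{proof}
  By Propositions \ref{prop:interpolation} and \ref{prop:vanishing}, the
  sections $\tth(\cdot,B)$ span the first space. By symmetry the sections
  $\tth(A,\cdot)$ span the second. If $h>0$, then $\tth=0$ and both spaces
  are zero.

  If $h=0$, take a good $V$ and apply \eqref{eq:interpolation} to
  $s=\tth(\cdot,B)$:
  \[ \tth(A,B)=\sum_{i=1}^q
     \frac{\tth(A,B_i)\,\tth(A_i,B)}{\tth(A_i,B_i)}. \]
  So the families $\tth(\cdot,B_i)$ and $\tth(A_i,\cdot)$ already span the
  two spaces. They are linearly independent by \eqref{eq:diagonal}. In these
  bases the matrix of $\tth$ is diagonal and invertible.
\end{proof}

\subsection{Fixing the determinant}

Put $W=H^0(\SU_\beta,\cL')$, and write $\cL'_0=\cL'$ and $\cL'_1=\tL'$. A
normalised Poincar\'e bundle defines a morphism
\[ \tau:\SU_\beta\times J\to\U_\beta,\qquad(B,\xi)\mapsto B\otimes\xi. \]
It is the base change of $\xi\mapsto\det B_0\otimes\xi^l$ along $\det$. It
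is therefore an \'etale Galois covering, whose group $J[l]$ of $l$-torsion
points acts by $(B,\xi)\mapsto(B\otimes\gamma^{-1},\xi\otimes\gamma)$. From
\eqref{eq:boxSL} and the identity
\begin{equation}\label{eq:twist}
  \sHom(A,B\otimes\xi)=\sHom(A\otimes\xi^{-1},B)
\end{equation}
we get $\tau^*\cL'_\eps\simeq\cL'\boxtimes N_\eps$ for $\eps=0,1$. The line
bundle $N_0=\Det(\sHom(A_0,B_0)\otimes\xi)$ is numerically $rl$ times the
principal polarisation of $J$. Multiplication by $l$ multiplies this
polarisation by $l^2$, so $N_\eps$ is numerically $l(r+\eps l)$ times the
polarisation.

We thus have
\[ H^0(\U_\beta,\cL'_\eps)=\bigl(W\otimes H^0(J,N_\eps)\bigr)^{J[l]}. \]
Functions on $\SU_\beta\times J$ are constant, so each element of $J[l]$
acts on $\cL'\boxtimes N_\eps$ by an external product of two isomorphisms.
In particular $J[l]$ acts projectively on $W$. The following count is that
of \cite{DT}.

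\begin{lemma}\label{lem:count}
  If $W_1\subseteq W$ is finite-dimensional and stable under $J[l]$, then
  \[ \dim\bigl(W_1\otimes H^0(J,N_\eps)\bigr)^{J[l]}
     =\Bigl(\frac{r+\eps l}{l}\Bigr)^g\dim W_1. \]
\end{lemma}

\begin{proof}
  The equivariant bundle $W_1\otimes N_\eps$ on $J$ has no higher
  cohomology, and its Euler characteristic is $l^g(r+\eps l)^g\dim W_1$. It
  descends to a bundle on $J/J[l]$ without higher cohomology, whose Euler
  characteristic is this number divided by $l^{2g}$.
\end{proof}

\begin{prop}\label{prop:SL}
  The spaces $H^0(\U_\alpha,\cL)$ and $W$ both have dimension
  $q\,l^g/(r+l)^g$, and $\theta$ is a nondegenerate element of their tensor
  product.
\end{prop}

\begin{proof}
  Let $W_0\subseteq W$ be the span of the sections $\theta(A,\cdot)$, for
  $A\in\U_\alpha$. By \eqref{eq:twist} it is stable under $J[l]$, and the
  restriction of $\tau^*\tth(A,\cdot)$ to any slice $\SU_\beta\times\{\xi\}$
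  is a multiple of $\theta(A\otimes\xi^{-1},\cdot)$. Hence
  $\tau^*\tth(A,\cdot)$ lies in $W_0\otimes H^0(J,N_1)$. These sections span
  the $q$-dimensional space $H^0(\U_\beta,\tL')$, so there is a
  finite-dimensional stable subspace $W_1\subseteq W_0$ with
  \[ H^0(\U_\beta,\tL')=\bigl(W_1\otimes H^0(J,N_1)\bigr)^{J[l]}. \]
  The same equality then holds for every finite-dimensional stable subspace
  $W_2\supseteq W_1$, and Lemma \ref{lem:count} forces $W_2=W_1$. The group
  being finite, every vector of $W$ lies in such a $W_2$. Therefore
  \[ W=W_0=W_1\qquad\text{and}\qquad\dim W=q\,l^g/(r+l)^g. \]

  By symmetry $h^0(\SU_\alpha,\cL)=q\,r^g/(r+l)^g$. Lemma \ref{lem:count}
  for $\eps=0$, with the two types exchanged, now gives
  \[ h^0(\U_\alpha,\cL)=(l/r)^g\,h^0(\SU_\alpha,\cL)=\dim W. \]
  The map $H^0(\U_\alpha,\cL)^\vee\to W$ defined by $\theta$ has image
  $W_0=W$, so it is bijective.
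\end{proof}

\subsection{The duality theorems}

By section \ref{sec:young}, formula \eqref{eq:boxGL} with Proposition
\ref{prop:GL}, and formula \eqref{eq:boxSL} with Proposition \ref{prop:SL},
are the following two statements.

\begin{thm}[Rank-level duality for $GL_r$ and $GL_l$]
  Let $X$ be a smooth projective curve of any genus, and $\vl$ a system of
  Young diagrams with at most $r$ rows and $l$ columns at its marked points.
  Let $d$, $d'$, $\mu$ be integers with $|\vl|+ld+rd'=rl\mu$. Choose a line
  bundle $L$ of degree $g-1-\mu$, any theta divisor $\Theta$ on
  $\Pic^{d'-d}X$, and a base point $(E_0,F_0)$ of
  $\U(r,d,\vl)\times\U(l,d',\vl^T)$. On this product,
  \begin{multline*}
    \Det\bigl((E\otimes F)_{\rm par}\otimes L\bigr)\otimes
    (\det E^\vee\otimes\det F)^*\Theta\\
    \simeq\bigl(\cL^{l,\vl}_{F_0\otimes L}\otimes
    {\det}^*\overline\Theta_d\bigr)\boxtimes
    \bigl(\cL^{r,\vl^T}_{E_0\otimes L}\otimes{\det}^*\Theta_{d'}\bigr),
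  \end{multline*}
  and the product of the canonical sections induces an isomorphism
  \begin{multline*}
    \widetilde{SD}:H^0\bigl(\U(r,d,\vl),\cL^{l,\vl}_{F_0\otimes L}\otimes
    {\det}^*\overline\Theta_d\bigr)^\vee\\
    \longrightarrow H^0\bigl(\U(l,d',\vl^T),
    \cL^{r,\vl^T}_{E_0\otimes L}\otimes{\det}^*\Theta_{d'}\bigr).
  \end{multline*}
\end{thm}

\begin{thm}[Rank-level duality for $GL_r$ and $SL_l$]
  In the same situation, let $\Lambda$ be a line bundle of degree $d'$, and
  take $F_0$ in the stack $\SU(l,\Lambda,\vl^T)$ of parabolic bundles with
  determinant $\Lambda$. On $\U(r,d,\vl)\times\SU(l,\Lambda,\vl^T)$,
  \[ \Det\bigl((E\otimes F)_{\rm par}\otimes L\bigr)\simeq
     \cL^{l,\vl}_{F_0\otimes L}\boxtimes\cL^{r,\vl^T}_{E_0\otimes L}, \]
  so that neither factor depends on the base point. The canonical section
  induces an isomorphism
  \[ SD:H^0\bigl(\U(r,d,\vl),\cL^{l,\vl}_{F_0\otimes L}\bigr)^\vee
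     \longrightarrow
     H^0\bigl(\SU(l,\Lambda,\vl^T),\cL^{r,\vl^T}_{E_0\otimes L}\bigr). \]
\end{thm}

\begin{rem}
  We have also shown that the dimension $q$ in the first theorem is the
  number of parabolic subbundles of type $\alpha$ in a general $V\in\cB$.
  An equality of this kind is the numerical input of \cite{Bel,MO,Oud}.
  Here it is a consequence of the proof, as is the rank-level symmetry of
  the dimensions.
\end{rem}

\end{document}
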